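# Gaussian approximation of arbitrarily masked Wishart matrices and tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants depending only on the tensor order, the total variation distance between an arbitrary set of off-diagonal entries of a Wishart matrix or tensor and independent Gaussians. For matrices this settles, for every mask, a problem of Brennan, Bresler and Huang. The main tool is an entropic fourth moment theorem for Wiener chaos vectors of growing dimension. We prove it by making the iterated-divergence method of Hu, Lu and Nualart dimension-free.

## 1. The problem and the results

Fix $p\ge2$. Let $G$ be a $p$-uniform hypergraph (the *mask*) with $N\ge1$ edges. Let $X_{v,a}$, for vertices $v$ and $1\le a\le d$, be independent standard Gaussians. Put
$$X_{S,a}=\prod_{v\in S}X_{v,a},\qquad W=\Big(d^{-1/2}\sum_{a=1}^dX_{S,a}\Big)_{S\in G}\in\mathbb R^N .$$
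For $p=2$, these are the entries of a Wishart matrix indexed by the edges of a graph. When is $W$ close in total variation to a standard Gaussian vector $Z$?

### Previous results

For the complete graph on $n$ vertices the threshold is $d\asymp n^3$ [BDER, JL]. Brennan, Bresler and Huang [BBH] posed the problem for general graphs. Write $\#H$ for the number of copies of $H$ in $G$, and $P_2$ for the path with two edges. They proved that $\mathrm{TV}(W,Z)\to0$ if
$$d\gg\#C_3,\qquad d^2\gg\#C_4+\#P_2+N, \tag{1}$$
and, in addition,
$$d^4\gg\#K_{1,8}+(\#K_{1,4}+N)\log^8n. \tag{2}$$
They describe (2) as a product of their method. They also proved a sharper result for bipartite masks, and converses to (1) under regularity conditions. This determines the threshold for Erdős–Rényi masks, but not for general ones.

For the complete $p$-uniform hypergraph, Wasserstein convergence was known for $d\gg n^{2p-1}$ [NZ, M]. Following a question in [KMW], De and Kunisky [DK] recently found the threshold. They proved $\mathrm{TV}\le C(n^{3p/2}/d)^{1/2}$ for even $p$ and $\mathrm{TV}\le Cn^p/d$ for odd $p$, and that $\mathrm{TV}\to1$ when these bounds diverge. For masked tensors they study low-degree polynomial tests.

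### The answer for every mask

Call a tuple of sets *even* if every vertex lies in an even number of them, and *connected* if its intersection graph is connected. Let $a_k$ be the number of even connected ordered $k$-tuples of edges of $G$, with repetitions allowed. Put
$$\Lambda=\Big(\frac{a_3}{d}+\frac{a_4}{d^2}\Big)^{1/2}.$$
We write $\mathrm{KL}(F)$ for the relative entropy of $F$ with respect to the standard Gaussian. Throughout, $c$, $C$ and the constants in $\asymp$ depend only on $p$.

**Theorem 1.** *For every mask $G$ and every $d\ge1$,*
$$\mathrm{TV}(W,Z)\asymp\min(1,\Lambda)\qquad\text{and}\qquad \mathrm{TV}(W,Z)\ge1-C\Lambda^{-1/(8p)} .$$
*If $\Lambda\le c$, and either $G$ is regular or its maximum degree is at most $d(C\log3N)^{-C}$, then also $\mathrm{KL}(W)\asymp\Lambda^2$.*

For graphs, $a_3=6\,\#C_3$ and $a_4=24\,\#C_4+6\,\#P_2+N$. So **(1) alone is necessary and sufficient for convergence, for every sequence of graphs**. For example, a balanced blow-up of a 5-cycle has threshold $n^2$, whereas (2) requires $d\gg n^{9/4}$.

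For complete hypergraphs with $n\ge 2p$, we have $a_4\asymp n^{2p}$, while $a_3\asymp n^{3p/2}$ for even $p$ and $a_3=0$ for odd $p$. This special case recovers the bounds of [DK], shows that their rates are optimal, and strengthens them to relative entropy.

### A fourth moment theorem in growing dimension

Let $x$ be a standard Gaussian vector in a Euclidean space $\mathfrak h$ of any finite dimension. Let $I_q(f)$ be the multiple Wiener–Itô integral of a symmetric $f\in\mathfrak h^{\otimes q}$, and let $\otimes_r$ denote contraction of $r$ legs. We write $|\cdot|$ for Euclidean (Hilbert–Schmidt) norms.

For $F=(I_{q_i}(f_i))_{i\le N}$ with $1\le q_i\le p$, define
$$\varepsilon_{q,r}^2=\sup_{u\in\mathfrak h^{\otimes r},\,|u|=1}\ \sum_{q_i=q}|f_i\otimes_ru|^2\qquad(1\le r\le q),$$
$$\eta_{q,q'}^2=\sup_{|\theta|=1}\ \sum_{q_j=q}\Big|\sum_{q_i=q'}\theta_i\,f_i\otimes_qf_j\Big|^2\qquad(q<q').$$
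Let $\varepsilon(F)$ be the maximum of all $\varepsilon_{q,r}$ with $r<q$ and all $\eta_{q,q'}$. When every $q_i=p$, the $\eta$'s vanish, and we also put
$$\delta(F)=\max_{1\le r<p}\Big(\sum_{i,j,k,l}\langle f_i\otimes_rf_j,\ f_k\otimes_rf_l\rangle^2\Big)^{1/2}.$$
Let $\kappa_k(F)\in(\mathbb R^N)^{\otimes k}$ be the $k$th cumulant tensor. If the kernels have nonnegative entries, the diagram formula (§2) gives $\delta(F)\le|\kappa_4(F)|$.

**Theorem 2.** *Suppose that every $q_i=p$, $\operatorname{Cov}F=I$, $\delta(F)\le1$ and $\varepsilon(F)\le(C\log 3N)^{-C}$. Then*
$$\mathrm{KL}(F)\le C\big(|\kappa_3(F)|^2+\delta(F)^2\big).$$

Optimal rates in terms of third and fourth cumulants were known in total variation for $N=1$ [NP2]. They were recently obtained for fixed $N$, with constants depending on $N$ [CCL]. In Theorem 2 the constant does not depend on $N$. For $p\ge3$, the hypothesis on $\varepsilon$ is optimal up to the logarithmic factor (§7).

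Both theorems rest on the following estimate, which allows mixed orders.

**Theorem 3.** *There is $A=A(p)$ with the following property. Let $1\le q_i\le p$, $\operatorname{Cov}F=I$ and $K=\lceil A\log3N\rceil$. If $\varepsilon>0$ and $\varepsilon(F)\le\varepsilon\le K^{-A}$, then*
$$\mathrm{KL}(F)^{1/2}\le\sum_{k=3}^Kk^{Ak}|\kappa_k(F)|+\varepsilon^4/N.$$

### Method

Hu, Lu and Nualart [HLN] remove derivatives from a test function by iterating the divergence $U\mapsto D^*(U\,M^{-1}DF)$, where $M$ is the Malliavin matrix. They compare this with the recursion in which $M$ is replaced by its mean, and they conclude by Stein's method. Their constants depend on $N$ and on negative moments of $\det M$.

We use their recursion with $M^{-1}$ replaced by a truncated Neumann series around the mean. Every step then acts on polynomials, with operator norm independent of $N$. We apply this to the cumulant expansion of [NP1, NN]. The use of de Bruijn's identity together with the Carbery–Wright inequality follows [NPS]. The second moment computation at the end of §5, and the use of cubic and quartic statistics in §6, follow [BBH].

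## 2. Standard tools

Let $D$ be the gradient in $x$, let $D^*$ be its Gaussian adjoint, and put $\|U\|=(E|U|^2)^{1/2}$. Polynomials may take values in any Euclidean space. For (T1)–(T3), see [J, NP3].

**(T1)** For polynomials of degree at most $\ell$,
$$\|DU\|\le\sqrt\ell\,\|U\|,\qquad \|D^*u\|\le\sqrt{\ell+1}\,\|u\|,\qquad (E|U|^s)^{1/s}\le(s-1)^{\ell/2}\|U\|\quad(s\ge2).$$
For general smooth $u$, $\|D^*u\|^2\le\|u\|^2+\|Du\|^2$.

**(T2) Product formula.** For $g\in\mathfrak h^{\otimes q}$, not necessarily symmetric, put $I_q(g)=(D^*)^qg$. Then
$$I_q(g)\,U=\sum_{J\subset[q]}(D^*)^{q-|J|}\big(g_J\,D^{|J|}U\big),$$
where $g_J$ is $g$ viewed as a linear map from the legs in $J$ to the other legs.

**(T3) Diagram formula.** The joint cumulant of $I_{q_1}(g_1),\dots,I_{q_k}(g_k)$ is the sum of the contractions of $g_1\otimes\dots\otimes g_k$ over all connected pairings of the legs in which no tensor is paired with itself.

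**(T4) Carbery–Wright** [CW]. A nonzero real polynomial $P$ of degree at most $\ell$ satisfies $\mathbb P(|P(x)|\le u\,E|P(x)|)\le C\ell u^{1/\ell}$.

**(T5) De Bruijn's identity** (see [NPS]). Let $E|F|^2<\infty$, and let $Y_t=e^{-t}F+\sqrt{1-e^{-2t}}\,Z$ with $Z$ independent of $F$. Then $\mathrm{KL}(F)=\int_0^\infty J_t\,dt$. Here $J_t$ is the relative Fisher information of $Y_t$, so
$$J_t^{1/2}=\sup\big\{E[Y_t\cdot\psi(Y_t)-\operatorname{div}\psi(Y_t)]:\ \psi\in C_c^\infty,\ \|\psi(Y_t)\|\le1\big\}.$$

**(T6)** The Hellinger metric $\mathrm{Hel}(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_{L^2}$ satisfies $\mathrm{TV}\le\mathrm{Hel}$ and $\mathrm{Hel}^2\le\min(2\mathrm{TV},\mathrm{KL},\chi^2)$. It contracts under Markov kernels, and its square is jointly convex.

## 3. Proof of Theorem 3

In this section the constants $C$ do not depend on $A$, and $A$ is taken large in terms of them. Test functions $\varphi$ are smooth and bounded, with bounded derivatives of all orders.

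### 3.1 Three operators

Put $M_{ij}=\langle DF_i,DF_j\rangle$ and $R_{ij}=\mathbf 1_{i=j}-M_{ij}/q_j$, so that $ER=0$. Let $V$ be a Euclidean space. For a $V$-valued polynomial $U$, define
$$\mathcal AU=\big(\langle DF_i,\ D(D^*D)^{-1}(U-EU)\rangle\big)_{i\le N}.$$
For a $V\otimes\mathbb R^N$-valued polynomial $U=(U_j)$, define
$$\mathcal BU=\sum_jq_j^{-1}D^*(U_j\,DF_j),\qquad (RU)_i=\sum_jR_{ij}U_j .$$
For $V$-valued $\varphi$, integration by parts gives, respectively,
$$E\langle U,\varphi(F)\rangle=\langle EU,E\varphi(F)\rangle+E\langle\mathcal AU,\nabla\varphi(F)\rangle, \tag{3}$$
$$E\langle\mathcal BU,\varphi(F)\rangle=E\langle(I-R)U,\nabla\varphi(F)\rangle. \tag{4}$$

**Lemma 4.** *On polynomials of degree at most $\ell$, where $\ell\ge1$, the following hold in the norm $\|\cdot\|$.*

(a) *$\mathcal A=\mathcal A_0+\mathcal A_1$. The operator $\mathcal A_0$ lowers the degree and has norm at most $C\ell^p$. The operator $\mathcal A_1$ raises the degree by at most $p$ and has norm at most $C\varepsilon\ell^p$.*

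(b) *$\mathcal B$ raises the degree by at most $p$ and has norm at most $C\ell^p$.*

(c) *$R$ raises the degree by at most $2p$ and has norm at most $C\varepsilon\ell^p$.*

*Proof.* Let $L_{q,r}u=(f_i\otimes_ru)_{q_i=q}$. This map has norm $\varepsilon_{q,r}$, which is at most $\varepsilon$ if $r<q$. For $r=q$ the norm is at most 1, since the kernels of order $q$ are orthogonal and have norm at most 1. Tensoring with an identity does not change operator norms. By (T1) and (T2), it therefore suffices to bound the deterministic maps $g_J$, separately for each choice of chaos orders.

(a) We have $DF_i=q_iI_{q_i-1}(f_i)$. A term of (T2) with $|J|=r-1$ uses the map $L_{q,r}$, and the corresponding part of $\mathcal A$ changes the degree by $q-2r$. Let $\mathcal A_0$ collect the terms with $r=q$, and $\mathcal A_1$ the others.

(b) The maps that occur are the adjoints $L_{q,q-|J|}^*$, all of norm at most 1.

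(c) Consider the block $q_i=q$, $q_j=q'$ of $R$. It is a linear combination, with bounded coefficients, of the matrices
$$\big(I_{q+q'-2r}(f_i\otimes_rf_j)\big)_{ij},\qquad 1\le r\le\min(q,q').$$
The case $r=q=q'$ is absent because $ER=0$.

Suppose $J$ consists of $a$ free legs of $f_i$ and $b$ free legs of $f_j$. The map to be bounded takes the index $j$ and these legs to the index $i$ and the remaining legs. It is obtained by applying $L_{q',q'-b}^*$ and then $L_{q,r+a}$. So its norm is at most $\varepsilon$, unless $b=0$ and $a=q-r$.

In that remaining case there are two possibilities.

- If $r<\min(q,q')$, the same map is obtained by applying $L_{q,q-r}$ first and then $L_{q',q'-r}^*$. Its norm is at most $\varepsilon^2$.
- If $r=\min(q,q')$, then $q\ne q'$. The map is then the one defining $\eta$ for these two orders, or its adjoint. Its norm is at most $\varepsilon$. ∎

### 3.2 Expanding Stein's identity

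Iterating (3) gives, for $\varphi:\mathbb R^N\to\mathbb R^N$,
$$E[F\cdot\varphi(F)]=\sum_{k=1}^{K-1}\langle E\mathcal A^kF,E\nabla^k\varphi(F)\rangle+E\langle\mathcal A^KF,\nabla^K\varphi(F)\rangle .$$
Take $\varphi(y)=e^{\mathrm i\theta\cdot y}e_j$, divide by $Ee^{\mathrm i\theta\cdot F}$, and compare Taylor coefficients at $\theta=0$. This shows that $E\mathcal A^kF$, symmetrized in its last $k$ indices, equals $\kappa_{k+1}/k!$. Since $\kappa_2=I$,
$$E[F\cdot\varphi(F)-\operatorname{div}\varphi(F)]=\sum_{k=2}^KE\langle V_k,\nabla^k\varphi(F)\rangle, \tag{5}$$
where $V_k=\kappa_{k+1}/k!$ for $k<K$ and $V_K=\mathcal A^KF$.

Expand $(\mathcal A_0+\mathcal A_1)^KF$ into $2^K$ words. A word with $j$ factors $\mathcal A_1$ vanishes unless $p+pj-(K-j)\ge0$. Lemma 4(a) therefore gives
$$\|V_K\|\le\sqrt N\,(CK)^{pK}\varepsilon^{(K-p)/(p+1)}. \tag{6}$$

### 3.3 Removing the derivatives

Put $m=2K^2$ and $\mathcal S=\mathcal B\sum_{l<m}R^l$. By (4),
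$$E\langle U,\nabla\varphi(F)\rangle=E\langle\mathcal SU,\varphi(F)\rangle+E\langle R^mU,\nabla\varphi(F)\rangle.$$
Applying this $k$ times gives
$$E\langle V_k,\nabla^k\varphi(F)\rangle=E\langle\mathcal S^kV_k,\varphi(F)\rangle+\sum_{j=0}^{k-1}E\langle R^m\mathcal S^jV_k,\nabla^{k-j}\varphi(F)\rangle. \tag{7}$$
All polynomials here have degree at most $CK^3$. For large $A$, the operator $R$ has norm at most $\varepsilon^{1/2}$ on such polynomials, and $e^p\varepsilon^{1/2}\le1/2$.

Consider a word $\mathcal BR^{l_j}\cdots\mathcal BR^{l_1}V_k$ with $j\le k$, and put $l=\sum_i l_i$. Every intermediate degree is at most $C(k+l)$. So the word has norm at most
$$(C(k+l))^{pk}\varepsilon^{l/2}\|V_k\|\le(Ck)^{pk}(e^p\varepsilon^{1/2})^l\|V_k\|.$$
Summing over $l_1,\dots,l_j$ gives $\|\mathcal S^jV_k\|\le(Ck)^{pk}\|V_k\|$, with a new constant $C$.

With this constant, put $\beta=\sum_{k=2}^K(Ck)^{pk}\|V_k\|$. Then (5) and (7) give
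$$\big|E[F\cdot\varphi(F)-\operatorname{div}\varphi(F)]\big|\le\beta\Big(\|\varphi(F)\|+\varepsilon^{K^2}\sum_{j=1}^K\|\nabla^j\varphi(F)\|\Big). \tag{8}$$

Let $a=e^{-t}$ and $b=\sqrt{1-a^2}$. For $\psi$ as in (T5), take $\varphi(y)=E\psi(ay+bZ)$. Integration by parts in $Z$ gives
$$E[Y_t\cdot\psi(Y_t)-\operatorname{div}\psi(Y_t)]=a\,E[F\cdot\varphi(F)-\operatorname{div}\varphi(F)]. \tag{9}$$
Bessel's inequality for the Hermite expansion of $z\mapsto\psi(ay+bz)$ gives
$$\|\nabla^j\varphi(F)\|\le\sqrt{j!}\;b^{-j}\qquad(j\ge0). \tag{10}$$

Put $t_0=\varepsilon^K$. For $t\ge t_0$ we have $b^2\ge t_0$, so the bracket in (8) is at most $1+K\sqrt{K!}\,\varepsilon^{K^2/2}\le2$. Hence $J_t\le4e^{-2t}\beta^2$, and
$$\int_{t_0}^\infty J_t\,dt\le2\beta^2. \tag{11}$$

### 3.4 Small times

Let $\lambda$ be the least eigenvalue of $M$, and let $Q=\operatorname{diag}(q_i)$. The matrix $I-R=MQ^{-1}$ is similar to $Q^{-1/2}MQ^{-1/2}$, whose least eigenvalue is at most $\lambda$. So $\lambda<1/2$ forces $|R^m|\ge2^{-m}$. Also $E|R^m|^2=\sum_i\|R^me_i\|^2\le N\varepsilon^m$. Therefore
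$$\mathbb P(\lambda<1/2)\le N(4\varepsilon)^m\le N\varepsilon^K\le1/2. \tag{12}$$

In particular, $E\det M\ge2^{-N-1}$. The polynomial $\det M$ has degree at most $2pN$, so integrating the tail bound (T4) gives $\|\log_+(1/\det M)\|\le CN^2$. Moreover,
$$\log_+(1/\lambda)\le\log_+(1/\det M)+\operatorname{tr}M,$$
and $\|\operatorname{tr}M\|\le CN$ by (T1). Thus
$$\|\log_+(1/\lambda)\|\le CN^2. \tag{13}$$

For $0<s\le1$, put $B=(M+sI)^{-1}$ and $u_i=\sum_jB_{ij}DF_j$. Since $I=BM+sB$,
$$E\operatorname{div}\varphi(F)=\sum_iE[\varphi_i(F)D^*u_i]+E\langle sB,\nabla\varphi(F)\rangle.$$
We have $|u|\le s^{-1}|DF|$ and $|Du|\le s^{-1}|D^2F|+2s^{-2}|D^2F||DF|^2$. By (T1), $\sum_i\|D^*u_i\|^2\le CN^3s^{-4}$. Also $|sB|^2\le N\min(1,s^2/\lambda^2)$.

For $t\le t_0$ we have $b^2\ge t$. Take $s=t^{1/8}$, and use (9), (10) and $\|F\|=\sqrt N$. This gives
$$J_t\le CN^3t^{-1/2}+CN\,t^{-1}E\min(1,t^{1/4}\lambda^{-2}).$$
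The integral $\int_0^{t_0}t^{-1}\min(1,t^{1/4}\lambda^{-2})\,dt$ is at most $16t_0^{1/4}$ if $\lambda\ge1/2$. Otherwise it is at most $4+8\log(1/\lambda)$. By (12), (13) and Cauchy–Schwarz,
$$\int_0^{t_0}J_t\,dt\le CN^4\varepsilon^{K/4}. \tag{14}$$

Now (T5), (11) and (14) give $\mathrm{KL}(F)^{1/2}\le\sqrt2\,\beta+CN^2\varepsilon^{K/8}$. For large $A$, (6) shows that the term $k=K$ of $\beta$ is at most $\sqrt N\varepsilon^{K/(4p+4)}$. Since $K\ge A\log3N$, we also have $CN^2\varepsilon^{K/(4p+4)}\le\varepsilon^4/N$ for large $A$. The other terms of $\sqrt2\,\beta$ sum to at most $\sum_{k=3}^Kk^{Ak}|\kappa_k|$. ∎

## 4. Proof of Theorem 2

**Lemma 5.** *Suppose every $q_i=p$ and $\delta=\delta(F)\le1$. Put $\rho=\min(\varepsilon(F)^2,\delta^{1/2})$. Then for $k\ge4$,*
$$|\kappa_k(F)|\le(kp)^{kp}\,\delta\,\rho^{(k-4)/(4p)}.$$

*Proof.* View $\Phi=\sum_if_i\otimes f_i$ as a symmetric $p$-tensor over $\mathfrak h\otimes\mathfrak h$. For $1\le r<p$, let $\Phi_r$ be $\Phi$ viewed as a map from $r$ legs to the other legs. Let $A_i$ be the corresponding map for $f_i$. By the definition of $\delta$,
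$$|\Phi_r\Phi_r^{\mathsf T}|=|\Phi\otimes_r\Phi|\le\delta .$$
Since $\Phi_r=\sum_i(A_i\otimes I)(I\otimes A_i)$, Cauchy–Schwarz gives
$$\|\Phi_r\|_{\rm op}\le\Big\|\sum_iA_iA_i^{\mathsf T}\Big\|_{\rm op}^{1/2}\Big\|\sum_iA_i^{\mathsf T}A_i\Big\|_{\rm op}^{1/2}=\varepsilon_{p,p-r}\,\varepsilon_{p,r}.$$
Together these give $\|\Phi_r\|_{\rm op}\le\rho\le1$.

By (T3), $\kappa_k$ is a sum of at most $(kp)^{kp}$ tensors $T_\Gamma$. Each is indexed by a connected loopless $p$-regular multigraph $\Gamma$ on $[k]$. The number $|T_\Gamma|^2$ is the contraction of $k$ copies of $\Phi$ along $\Gamma$.

For $U\subset[k]$, let $\Phi[U]$ be the tensor obtained from the copies in $U$ by contracting the edges inside $U$. We claim that
$$|\Phi[U]|\le\delta\rho^{(|U|-2)/(2p)}\quad\text{if $U\ne[k]$ is connected and }|U|\ge2. \tag{15}$$
For $|U|=2$, the two vertices are joined by $r<p$ edges, and the claim is $|\Phi\otimes_r\Phi|\le\delta$.

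For $|U|\ge3$, choose $v\in U$ with an edge leaving $U$. Suppose $U\setminus v$ has a singleton component $\{w\}$. Then $w$ has at most $p-1$ edges inside $U$, so it too has an edge leaving $U$, and $U\setminus w$ is connected. In that case replace $v$ by $w$.

Now $U\setminus v$ has components $U_1,\dots,U_s$, where $s\le p-1$ and each $|U_j|\ge2$. The tensor $\Phi[U]$ is obtained by applying some $\Phi_r$ to $\bigotimes_j\Phi[U_j]$. Thus $|\Phi[U]|\le\rho\prod_j|\Phi[U_j]|$. The claim follows by induction, because
$$1+\frac{|U|-1-2s}{2p}\ge\frac{|U|-2}{2p}.$$

The simple graph underlying $\Gamma$ is connected, has at least four vertices, and by regularity is not a star. So it contains a path on four vertices. Extend this path to a spanning tree and delete the middle edge of the path. This splits $[k]$ into two connected sets $U,U'$, each of size at least 2. By (15),
$$|T_\Gamma|^2\le|\Phi[U]|\,|\Phi[U']|\le\delta^2\rho^{(k-4)/(2p)}.\qquad∎$$

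To prove Theorem 2, apply Theorem 3 with $\varepsilon=\varepsilon(F)$. By Lemma 5,
$$\sum_{k=4}^Kk^{Ak}|\kappa_k|\le C\delta\sum_{k\ge4}\big(K^{C}\varepsilon^{1/(2p)}\big)^{k-4}\le C\delta,$$
provided the constant in the hypothesis on $\varepsilon(F)$ is large enough.

For the error term, keep only the $N^2$ terms with $(k,l)=(i,j)$ in the definition of $\delta$. For each $r<p$,
$$N\delta\ge\sum_{i,j}|f_i\otimes_rf_j|^2=\Big|\sum_iA_i^{\mathsf T}A_i\Big|^2\ge\varepsilon_{p,r}^4.$$
So $\varepsilon^4/N\le\delta$. ∎

## 5. The upper bound for every mask

### 5.1 Cumulants and contractions

Let $(e_{v,a})$ be the standard basis. For a nonempty vertex set $T$, let $e_{T,a}$ be the symmetrization of $\bigotimes_{v\in T}e_{v,a}$. These tensors are orthogonal, have norm at most 1, and satisfy $I_{|T|}(e_{T,a})=X_{T,a}$. Write $X_T=X_{T,1}$.

Let $\pi(T_1,\dots,T_k)$ be the joint cumulant of $X_{T_1},\dots,X_{T_k}$, where $1\le|T_j|\le p$. By (T3), it counts the connected pairings that match occurrences of the same vertex. So it is an integer in $[0,k^{Ck}]$, and it vanishes unless the tuple is even and connected. We have
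$$\kappa_k(W)(S_1,\dots,S_k)=d^{1-k/2}\pi(S_1,\dots,S_k).$$

For $k=3,4$, every even connected tuple of edges has $\pi\ge1$. Indeed, a pairing can be disconnected only if $k=4$ and, up to order, $S_1=S_2$ and $S_3=S_4$. Re-pairing at one common vertex then connects it, since $p\ge2$.

Counting the quadruples $(S,S,T,T)$ as well, we obtain
$$|\kappa_3(W)|^2\asymp\frac{a_3}d,\qquad\delta(W)^2\le|\kappa_4(W)|^2\asymp\frac{a_4}{d^2},\qquad N\le a_4,\qquad\sum_v\deg(v)^2\le pa_4. \tag{16}$$

Given a set $H$ of $h$ vertices, write $S^+=S\cap H$ and $S^-=S\setminus H$.

**Lemma 6.** *Suppose all vertices outside $H$ have degree at most $\Delta$. For edges with $S^-\ne\emptyset$, let $f_S=d^{-1/2}\sum_aw_{S,a}e_{S^-,a}$, where $|w_{S,a}|\le w$. Then for $r<q$ and for $q<q'$, respectively,*
$$\varepsilon_{q,r}^2\le w^2\Delta/d,\qquad\eta_{q,q'}^2\le2^p(h+1)^{2p}w^4/d.$$

*Proof.* If $|T|=q$, then $e_{T,a}=\binom qr^{-1}\sum_{B\subset T,|B|=r}e_{B,a}\otimes e_{T\setminus B,a}$. By orthogonality,
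$$|f_S\otimes_ru|^2\le \frac{w^2}{d}\sum_a\sum_{B\subset S^-,\,|B|=r}\langle e_{B,a},u\rangle^2.$$
Each $B$ lies in at most $\Delta$ edges. Summing over $S$ proves the first bound.

For the second, let $|S^-|=q<|T^-|$. The contraction $f_T\otimes_qf_S$ vanishes unless $S^-\subset T^-$, and its squared norm is at most $w^4/d$. For fixed $S$, different sets $T^-$ give orthogonal contractions. At most $(h+1)^p$ edges share a given $T^-$. Hence
$$\Big|\sum_T\theta_Tf_T\otimes_qf_S\Big|^2\le\frac{(h+1)^pw^4}{d}\sum_{T:\,T^-\supset S^-}\theta_T^2.$$
Each $T$ occurs for at most $2^p(h+1)^p$ edges $S$. ∎

Taking $H=\emptyset$ gives $\varepsilon(W)^2\le\Delta_{\max}/d$, where $\Delta_{\max}$ is the maximum degree. With (16) and Theorem 2, this proves $\mathrm{KL}(W)\le C\Lambda^2$ under the degree condition of Theorem 1.

If $G$ is regular on $n$ vertices, (16) gives $\Delta_{\max}/d\le\Lambda\sqrt{p/n}$. Since $N\le n^p$, the degree condition then holds automatically when $\Lambda\le c$.

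General masks may have a few vertices of degree close to $d$. We handle these by conditioning.

### 5.2 High-degree vertices

**Proposition 7.** *For every mask, $\mathrm{Hel}(W,Z)\le C\Lambda$.*

*Proof.* Fix a small $\alpha=\alpha(p)>0$. The notation $d^{O(\alpha)}$ means a quantity at most $Cd^{C'\alpha}$, where $C'$ depends on $p$ but not on $\alpha$ or on the index $k$ below.

We may assume $\Lambda\le c_0$, where $c_0$ is small and is chosen after $\alpha$. Then $d\ge1/c_0$ is large, $N\le a_4\le\Lambda^2d^2$, and $\delta(W)\le1$.

Let $H$ be the set of vertices of degree greater than $\Delta=d^{1-\alpha}$. If $H$ is empty, the entropy bound just proved applies. Otherwise (16) gives
$$h\le pd^{2\alpha},\qquad\#\{S:S^+\ne\emptyset\}\le pd^{1+\alpha},\qquad\Lambda^2\ge d^{-2\alpha}/p. \tag{17}$$
By the last inequality, any error of size $O(d^{-\alpha})$ is $O(\Lambda)$.

Write $W=(W^\circ,W')$, where $W^\circ$ consists of the coordinates with $S\subset H$. Let $\mathcal X=(X_{v,a})_{v\in H,\,a\le d}$, so that $W^\circ$ is a function of $\mathcal X$. Given $\mathcal X$, the vector $W'$ has the form in Lemma 6, with $w_{S,a}=X_{S^+,a}$. Its conditional covariance and cumulants are
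$$\Sigma_{S,T}=\mathbf 1_{S^-=T^-}\,\frac1d\sum_aX_{S^+,a}X_{T^+,a},$$
$$\kappa_k'(S_1,\dots,S_k)=d^{-k/2}\,\pi(S_1^-,\dots,S_k^-)\sum_a\prod_jX_{S_j^+,a}.$$

**Step 1: the conditional cumulants.** We claim that for $k\ge3$,
$$E|\kappa_k'|^2\le k^{Ck}\Lambda^2\min\big(1,d^{2-\alpha(k-3)}\big). \tag{18}$$
Among the tuples $(S_1,\dots,S_k)$ with $\pi(S_1^-,\dots,S_k^-)\ne0$, let $n_0$ be the number that are even and $n_1$ the number that are not. The product $\prod_jX_{S_j^+}$ has second moment at most $k^{Ck}$. It has mean zero if the tuple is not even. Thus
$$E|\kappa_k'|^2\le k^{Ck}\big(n_0d^{2-k}+n_1d^{1-k}\big).$$

*Even tuples.* A connected pairing of the $S_j^-$ extends to one of the $S_j$. By (16) and Lemma 5,
$$n_0d^{2-k}\le|\kappa_k(W)|^2\le k^{Ck}\Lambda^2.$$
For a second bound, order the tuple so that each $S_j^-$ with $j>1$ meets an earlier one. Evenness determines the last edge. So $n_0\le k!\,N(kp\Delta)^{k-2}$, and $n_0d^{2-k}\le k^{Ck}\Lambda^2d^{2-\alpha(k-2)}$.

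*Other tuples.* Some edge meets $H$. At the cost of a factor $k!$, assume that $S_1$ meets $H$ and that each later $S_j^-$ meets an earlier one. By (17), there are at most $d^{2\alpha}(kp\Delta)^{k-3}$ choices of $S_1,\dots,S_{k-3}$. Fix them. Then $S_{k-2}$ ranges over a set $\mathcal E$ of at most $kpd^{1+\alpha}$ edges.

Also fix $U=S_{k-2}\triangle S_{k-1}\triangle S_k$. The set $U^-$ is already determined, so there are at most $(h+1)^{3p}$ choices of $U$. We count the remaining triples in three cases.

- If $S_{k-1}=S_k$, then $S_{k-2}=U$. There are at most $kp\Delta$ such triples.
- If $S_{k-1}\cap S_k=\emptyset$, their union is $U\triangle S_{k-2}$. There are at most $4^p|\mathcal E|$ such triples.
- For the remaining case, let $r(B)$ count the ordered pairs of distinct intersecting edges with symmetric difference $B$. Two such pairs with the same $B$ form an even connected quadruple, so $\sum_Br(B)^2\le a_4$. The number of triples is at most $\sum_{S\in\mathcal E}r(U\triangle S)\le(|\mathcal E|a_4)^{1/2}$.

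The total is at most $Ckd^{3/2+\alpha}$. Therefore
$$n_1d^{1-k}\le k^{Ck}d^{-1/2+O(\alpha)}d^{-\alpha(k-3)}.$$
For small $\alpha$, (17) gives $d^{-1/2+O(\alpha)}\le C\Lambda^2$. This proves (18).

**Step 2: conditional Gaussian approximation.** Let $\Omega$ be the event that all $|X_{S^+,a}|\le d^{\alpha/4}$ and $\|\Sigma-I\|_{\rm op}\le1/2$.

The matrix $\Sigma$ is block diagonal according to $S^-$. Every block is a principal submatrix of a single empirical Gram matrix of at most $(h+1)^p$ orthonormal monomials. So $E\|\Sigma-I\|_{\rm op}^2\le d^{-1+O(\alpha)}$. With (T1) and a union bound, this gives $\mathbb P(\Omega^c)\le d^{-1+O(\alpha)}$.

Condition on $\mathcal X\in\Omega$, and put $F=\Sigma^{-1/2}W'$. This transformation mixes only coordinates of the same chaos order. It multiplies $\varepsilon(\cdot)$ by at most 2, and $|\kappa_k|$ by at most $2^{k/2}$. Lemma 6 gives $\varepsilon(F)\le4d^{-\alpha/4}$. By Theorem 3,
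$$\mathrm{KL}(F\mid\mathcal X)^{1/2}\le\sum_{3\le k\le C\log d}k^{Ck}|\kappa_k'|+Cd^{-\alpha}.$$

By (18), the right side has $L^2$ norm at most $C\Lambda$. Indeed, beyond a fixed index $k_0(\alpha)$, the $k$th term has norm at most $\Lambda\big((C\log d)^Cd^{-\alpha/4}\big)^k\le2^{-k}\Lambda$. Let $Z'$ be an independent standard Gaussian vector. Convexity gives
$$\mathrm{Hel}\big(W,\ (W^\circ,\Sigma^{1/2}Z')\big)\le C\Lambda. \tag{19}$$

**Step 3: making the mixing variables Gaussian.** Let $(\chi_\nu)$ be the orthonormal Hermite polynomials in $h$ variables of degrees $1,\dots,2p$. Their number is $L=d^{O(\alpha)}$. Put
$$\xi_\nu=d^{-1/2}\sum_a\chi_\nu\big((X_{v,a})_{v\in H}\big).$$
The vector $\xi$ has identity covariance. Each of its kernels has the form $d^{-1/2}\sum_ag_{\nu,a}$, where $|g_{\nu,a}|\le1$ and different values of $a$ involve orthogonal subspaces of $\mathfrak h$. Hence
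$$\varepsilon(\xi)\le Ld^{-1/2},\qquad|\kappa_k(\xi)|\le k^{Ck}L^{k/2}d^{1-k/2}.$$
Let $\zeta$ be standard Gaussian in $\mathbb R^L$. Theorem 3, with $2p$ in place of $p$, gives $\mathrm{Hel}(\xi,\zeta)\le d^{-1/2+O(\alpha)}$.

Now $W^\circ$ is a subvector $\xi_O$ of $\xi$. Moreover $\Sigma=I+B(\xi)$, where
$$B(z)=\sum_\nu z_\nu B_\nu,\qquad B_\nu(S,T)=d^{-1/2}\,\mathbf 1_{S^-=T^-}\,E[X_{S^+}X_{T^+}\chi_\nu].$$
Each row of $B_\nu$ has at most $(h+1)^p$ nonzero entries, each of size $O(d^{-1/2})$. Rows with $S^+=\emptyset$ vanish, because $S^-=T^-$ then forces $T^+=\emptyset$. By (17),
$$\|B(z)\|_{\rm op}\le d^{-1/2+O(\alpha)}|z|,\qquad|B(z)|\le d^{O(\alpha)}|z|. \tag{20}$$

Let $\tilde B(z)=B(z)\mathbf 1_{|z|\le d^{1/20}}$ and $Q_z=\mathcal N(0,I+\tilde B(z))$. Each of $|\xi|$ and $|\zeta|$ exceeds $d^{1/20}$ with probability at most $Ld^{-1/10}$. Let $Y$ have conditional law $Q_\zeta$ given $\zeta$. By (T6),
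$$\mathrm{Hel}\big((W^\circ,\Sigma^{1/2}Z'),\ (\zeta_O,Y)\big)\le d^{-1/20+O(\alpha)}\le C\Lambda. \tag{21}$$

**Step 4: the Gaussian mixture.** Let $\zeta'$ be $\zeta$ with the coordinates in $O$ set to zero. If $|\zeta|\le d^{1/20}$, the formula for Gaussian relative entropy gives $\mathrm{Hel}^2(Q_\zeta,Q_{\zeta'})\le C|B(\zeta-\zeta')|^2$.

For $\nu\in O$ we have $\chi_\nu=X_{S_0}$ for an edge $S_0\subset H$. In that case $B_\nu(S,T)\ne0$ forces $(S_0,S,T)$ to be even, and hence connected. So
$$E|B(\zeta-\zeta')|^2=\sum_{\nu\in O}|B_\nu|^2\le Ca_3/d.$$
Since $\zeta'$ is independent of $\zeta_O$, the law of $(\zeta_O,Y)$ is within Hellinger distance $C\Lambda$ of $\mathcal N(0,I)\otimes\bar Q$, where $\bar Q=EQ_{\zeta'}$.

It remains to compare $\bar Q$ with the standard Gaussian. Let $z,z'$ be independent copies of $\zeta'$. Gaussian integration gives
$$1+\chi^2\big(\bar Q,\mathcal N(0,I)\big)=E\det\big(I-\tilde B(z)\tilde B(z')\big)^{-1/2}.$$
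For a matrix $P$ with $\|P\|_{\rm op}\le1/4$, the logarithmic series gives $-\frac12\log\det(I-P)\le\frac12\operatorname{tr}P+|P|^2$. By (20), $|\tilde B(z)\tilde B(z')|^2\le d^{-4/5+O(\alpha)}$.

Put $\mathsf G=(\langle B_\nu,B_\mu\rangle)_{\nu,\mu\notin O}$. The determinant equals 1 when either truncation is active, so
$$1+\chi^2\le\exp\big(d^{-4/5+O(\alpha)}\big)\,Ee^{z\cdot\mathsf Gz'/2}+2Ld^{-1/10}.$$
Moreover,
$$|\mathsf G|^2\le\sum_{S,T,S',T'}\Big(\sum_\nu B_\nu(S,T)B_\nu(S',T')\Big)^2,$$
where the inner sum runs over all $\nu$ and equals
$$d^{-1}\,\mathbf 1_{S^-=T^-}\mathbf 1_{S'^-=T'^-}\operatorname{Cov}\big(X_{S^+}X_{T^+},\,X_{S'^+}X_{T'^+}\big).$$
This is $O(1/d)$, and it vanishes unless $(S,T,S',T')$ is even and connected. Hence $|\mathsf G|^2\le Ca_4/d^2\le C\Lambda^2$. As $\Lambda$ is small,
$$Ee^{z\cdot\mathsf Gz'/2}=\det(I-\mathsf G^2/4)^{-1/2}\le1+C\Lambda^2.$$
By (17), $\chi^2\le C\Lambda^2$. Together with (19) and (21), this proves the proposition. ∎

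## 6. The lower bounds

By (16), we can choose $j\in\{3,4\}$ with $|\kappa_j(W)|\ge c\Lambda$. Define the Hermite tensors by
$$e^{t\cdot y-|t|^2/2}=\sum_k\frac{\langle t^{\otimes k},\mathrm{He}_k(y)\rangle}{k!}.$$
Put $\theta=\kappa_j/|\kappa_j|$ and $P(y)=\langle\theta,\mathrm{He}_j(y)\rangle$. Since $W$ is centered with identity covariance,
$$EP(Z)=0,\qquad EP(Z)^2=j!,\qquad EP(W)=|\kappa_j|\ge c\Lambda .$$

**Large $\Lambda$.** The variable $P(W)$ is a Gaussian polynomial of degree at most $4p$. By (T4),
$$\mathbb P(|P(W)|\le\Lambda^{1/2})\le C\Lambda^{-1/(8p)}.$$
On the other hand, $\mathbb P(|P(Z)|>\Lambda^{1/2})\le24/\Lambda$. So $\mathrm{TV}(W,Z)\ge1-C\Lambda^{-1/(8p)}$. In particular, $\mathrm{TV}\ge1/2$ when $\Lambda\ge C_0$, for some constant $C_0$.

**Small $\Lambda$.** Let $\Lambda\le c_0$. We first show that $EP(W)^4\le C$. As formal power series,
$$E\prod_{l=1}^4e^{t_l\cdot W-|t_l|^2/2}=\exp\Big(\sum_{l<l'}t_l\cdot t_{l'}+\sum_{k\ge3}\frac1{k!}\big\langle\kappa_k,(t_1+\dots+t_4)^{\otimes k}\big\rangle\Big).$$
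Thus $EP(W)^4$ is a sum of boundedly many complete contractions of four copies of $\theta$ and some tensors $\kappa_k$ with $3\le k\le16$. No tensor is contracted with itself. By repeated Cauchy–Schwarz, each contraction is at most the product of the norms of its tensors. These norms are bounded by (16) and Lemma 5. So $EP(W)^4\le C$, and likewise $EP(Z)^4\le C$.

Let $\mu$ and $\gamma$ be the laws of $W$ and $Z$. Split $\int P\,d(\mu-\gamma)$ at $|P|=u$. Cauchy–Schwarz and Proposition 7 give
$$c\Lambda\le2u\,\mathrm{TV}(\mu,\gamma)+\mathrm{Hel}(\mu,\gamma)\Big(2\int_{|P|>u}P^2\,d(\mu+\gamma)\Big)^{1/2}\le2u\,\mathrm{TV}(\mu,\gamma)+\frac{C\Lambda}u .$$
Taking $u$ to be a large constant gives $\mathrm{TV}\ge c\Lambda$.

**Intermediate $\Lambda$.** Let $c_0<\Lambda<C_0$, and put $m=\lceil(C_0/c_0)^2\rceil$. The normalized sum of $m$ independent copies of $W$ is the same model with $md$ samples. Its parameter $\Lambda$ lies in $[c_0/m,c_0]$, so its distance from $Z$ is at least $c$. That distance is at most $m\,\mathrm{TV}(W,Z)$. Hence $\mathrm{TV}(W,Z)\ge c/m$.

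Proposition 7 gives the upper bound on total variation. The entropy upper bound was proved in §5.1, and the entropy lower bound follows from Pinsker's inequality. This completes the proof of Theorem 1. ∎

## 7. Diluted tensors and the hypothesis on $\varepsilon$

Let $G$ be complete on $n$ vertices. For $0<\tau\le1$, let $W_\tau=\tau W+\sqrt{1-\tau^2}\,Z$, with $Z$ independent of $W$. Put $d_*=\tau^6a_3+\tau^4n^p$.

De and Kunisky [DK] prove that $\mathrm{TV}(W_\tau,Z)\to1$ if $d\ll\max(d_*,\tau^2n^{p-1})$. They prove convergence to 0 when $d$ exceeds this maximum by a fixed positive power of $n$. Theorem 2 removes that loss from $d_*$, and reduces it to a polylogarithm in the other term.

**Corollary 8.** *If $d\gg d_*$ and $d\ge\tau^2n^{p-1}(C\log3n)^C$, then $\mathrm{KL}(W_\tau)\to0$.*

*Proof.* Replace $Z$ by an independent Wishart tensor with $d'$ samples. The resulting vector $F$ lies in the $p$th chaos, has nonnegative kernels, and has identity covariance. As $d'\to\infty$ with $n$ fixed,
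$$\varepsilon(F)\le\tau(n^{p-1}/d)^{1/2}+o(1),\qquad\kappa_k(F)\to\tau^k\kappa_k(W)\quad(k=3,4),$$
and $F\to W_\tau$ in law. Theorem 2 and lower semicontinuity of relative entropy give
$$\mathrm{KL}(W_\tau)\le C\big(\tau^6a_3/d+\tau^8a_4/d^2\big)\to0.\qquad∎$$

Finally, take $p\ge3$, $d=1$ and $\tau=\omega_nn^{-(p-1)/2}$, where $\omega_n\to\infty$ arbitrarily slowly. For large $d'$, the vectors $F$ above satisfy $\varepsilon(F)\le2\omega_n$ and $|\kappa_3(F)|+\delta(F)\to0$. Yet $\mathrm{TV}(F,Z)\to1$, by the quoted result of [DK] and lower semicontinuity of total variation. So the bound on $\varepsilon(F)$ in Theorem 2 cannot be replaced by any bound tending to infinity. We do not know whether a small constant suffices.
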